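\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\XX}{{\mathcal X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\title[Quartic K3 surfaces of large Picard number]{Cremona transformations and smooth quartic K3 surfaces of large Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every automorphism of the Fermat quartic surface is the restriction of a Cremona transformation of $\PP^3$, in every quartic embedding. Smooth quartic surfaces with no nontrivial automorphism of this kind in any quartic embedding exist precisely in Picard numbers at most $11$.
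\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. Let $S$ be a K3 surface embedded in $\PP^3$. An automorphism of $S$ is {\it derived from} $\Bir(\PP^3)$ if it is the restriction of a birational self-map of $\PP^3$ preserving $S$. Gizatullin asked whether all automorphisms are so derived. Oguiso showed that both extremes occur \cite[Theorems 1.7, 1.8]{Og12}. He found a quartic of Picard number $3$ whose automorphism group $\ZZ_2*\ZZ_2*\ZZ_2$ is derived from $\Bir(\PP^3)$ in every embedding. He also found one of Picard number $2$, with $\Aut(S)\simeq\ZZ$, where no nontrivial element is so derived in any embedding. These examples lead to two questions, the first of which is \cite[Question 1.4]{Og12}.

\begin{question}\label{q1}
Are all automorphisms of the Fermat quartic derived from $\Bir(\PP^3)$?
\end{question}

\begin{question}\label{q2}
In which Picard numbers does the second extreme occur?
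\end{question}

Later work has concentrated on Picard number $2$. Paiva and Quedo \cite{PQ23} found further examples of the second kind, including involutions. Araujo, Paiva and Zikas \cite{APZ24} solved Gizatullin's problem for general quartics of Picard number $2$, and Artebani, Garbagnati and Paiva \cite{AGP26} studied other ambient Fano threefolds. The Fermat quartic has Picard number $20$, and its automorphism group contains $\ZZ*\ZZ$. Generators of this group were found only recently, by Keum, Oguiso and Yu \cite{KOY26}.

We answer both questions.

\begin{theorem}\label{main1}
Let $S=(x_0^4+x_1^4+x_2^4+x_3^4=0)\subset\PP^3$. Then:
\begin{enumerate}
\item All automorphisms of $S$ are derived from $\Bir(\PP^3)$.
\item For any two embeddings $\Phi,\Phi':S\to\PP^3$ there is $\varphi\in\Bir(\PP^3)$ with $\Phi'=\varphi\circ\Phi$. In particular, (1) holds in each of the infinitely many embeddings of $S$.
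\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
\begin{enumerate}
\item For each $\rho$ with $2\le\rho\le 11$ there is a K3 surface $S$ of Picard number $\rho$ with the following properties. The group $\Aut(S)$ is an infinite subgroup of finite index of ${\rm O}(\NS(S))$. There are infinitely many embeddings $S\to\PP^3$ up to $\Aut(\PP^3)$. In none of them is a nontrivial automorphism derived from $\Bir(\PP^3)$.
\item The bound $11$ is optimal. Every smooth quartic surface of Picard number at least $12$ has an embedding into $\PP^3$ in which some nontrivial automorphism is derived from $\Bir(\PP^3)$.
\end{enumerate}
\end{theorem}

Degtyarev \cite[Theorem 1.1]{De19} proved that, up to projective equivalence, exactly three smooth quartics are isomorphic to the Fermat quartic. They contain $48$, $56$ and $56$ lines. It was known that {\it some} isomorphism between any two of them extends to a Cremona transformation (\cite{SS17}, \cite{Og17}, \cite{De19}). Theorem \ref{main1}(2) says that {\it every} isomorphism does. We use Degtyarev's theorem only for (2). We do not decide whether each Picard number from $4$ to $19$ has an example like Theorem \ref{main1}.

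In Section 2 we attach a birational class of ambient threefolds to every elliptic fibration of small index, building on Oguiso's use of plane cubics over a function field. This class is unchanged by short neighbor steps between fibrations (for such steps see \cite{Ku14}). In Section 3 we connect all Jacobian fibrations of the Fermat quartic in this way. We work in the N\'eron--Severi lattice of Vinberg's surface $X_4$, an overlattice also used in \cite{KOY26}. The generators of \cite{KOY26} are not needed. Theorem \ref{main2} is proved in Section 4. Part (2) combines sphere packing bounds with Siegel's formula. Part (1) follows Oguiso's method, which rests on the next result (\cite{Ta98}; see \cite[Theorem 1.9]{Og12}).

\begin{theorem}[Takahashi]\label{takahashi}
Let $S\subset\PP^3$ be a smooth quartic on which every curve of degree less than $16$ is cut out by a surface. Then every element of $\Bir(\PP^3)$ preserving $S$ is linear.
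\end{theorem}

{\bf Notation.} $U$ is the hyperbolic plane, $A_n$ and $E_n$ are negative definite, and $L^*$ is the dual of a lattice $L$. We put $q(x)=-x^2/2$. A {\it root} is a vector $r$ with $r^2=-2$, and $s_r(x)=x+(x.r)r$. Elliptic fibrations need not have a section. We use \cite{Hu16} and \cite{SD74} for standard facts on K3 surfaces. In particular, let $H$ be nef with $H^2=4$. If there is no $e$ with $e^2=0$ and $(e.H)\in\{1,2\}$, then $|H|$ defines a birational morphism $\Phi_H$ onto a quartic with at most rational double points. If moreover no root is orthogonal to $H$, then $\Phi_H$ is an embedding.

\section{Preliminaries.}

Let $Z$ be a variety over a field $K$ of characteristic $0$. A {\it model} of $Z$ is a rational map $j:Z\dashrightarrow X$ to a $K$-variety which is birational onto a prime divisor not contained in ${\rm Sing}\,X$. We write $j\sim j'$ if $j'=\varphi\circ j$ for a birational map $\varphi$ which is an isomorphism at the generic point of this divisor. Thus $g\in\Aut(S)$ is derived from $\Bir(\PP^3)$ in an embedding $\Phi$ exactly when $\Phi\circ g\sim\Phi$. This condition depends only on the class of $\Phi$.

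Suppose that $\pi:Z\dashrightarrow B$ has degree $2$ and that $y$ generates $K(Z)$ over $K(B)$. We call $(\pi,y):Z\dashrightarrow B\times{\mathbf A}^1$, and any equivalent model, a {\it double model}. Every other generator has the form $ay+b$ with $a,b\in K(B)$, $a\neq0$. So the class depends only on $\pi$, and it is fixed by the covering involution.

\begin{lemma}\label{curve}
Let $E$ be a smooth projective curve of genus one over $K$. All models of the following kinds are equivalent to each other:
\begin{enumerate}
\item[(a)] the double models given by divisors of degree $2$;
\item[(b)] the plane cubic models given by divisors of degree $3$;
\item[(c)] provided that $E(K)\ne\emptyset$, the inclusions $E\subset Q$, where $E\subset\PP^3$ is an elliptic normal quartic and $Q$ is a quadric.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'$ be functions of degree $2$ with $K(x)\neq K(x')$. Then $(x,x')$ is a double model for both. Next let $D\not\sim D'$ have degree $3$, and choose a reduced $P\in|2D-D'|$. In the plane model given by $D$, the three points of $P$ are not collinear. The quadratic transformation centered at $P$ is defined over $K$ and carries this model to the one given by $D'$.

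If models of both kinds (a) and (b) exist, then $E$ has a $K$-point. Projection from it shows that a plane cubic model is a double model. Finally, in (c) the quadric is smooth along $E$, since $E$ is its complete intersection with another quadric. Projection from a point of $E(K)$ maps $Q$ birationally to $\PP^2$, and $E$ to a cubic.
\end{proof}

Let $S$ be a K3 surface and let $f\in\NS(S)$ be primitive, isotropic and nef. It defines an elliptic fibration, with generic fiber $E$ over $K=\CC(\PP^1)$. Models of $E$ spread out to models of $S$, compatibly with $\sim$. The {\it index} of $f$ is the positive generator of $(f.\NS(S))$. If it is at most $3$, Lemma \ref{curve} gives a well-defined class $m(f)$ of models of $S$. We extend $m$ to primitive isotropic vectors of index at most $3$ in the closed positive cone, by making it constant on orbits of the Weyl group.

\begin{proposition}\label{neighbor}
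We have $m(f)=m(f')$ if $(f.f')\le3$, or if $(f.f')=4$ and both vectors have index $1$.
\end{proposition}

\begin{proof}
Applying an element of the Weyl group to both vectors, we make $f$ nef. Replacing $f'$ by its nef representative then does not increase $n=(f.f')$. So we may assume that $f,f'$ are nef and distinct. Then $n\ge2$. Let $t,s$ be coordinates on the two bases, and let $F,F'$ be the fibers at infinity. If $n=2$, the double model of $(t,s):S\to\PP^1\times\PP^1$ is of kind (a) for both fibrations.

In general $H^0(F+F')$ has dimension $n+2$ and contains $1,t,s,ts$. Since $H^1(F)=H^1(F')=0$, it restricts to a complete linear system of degree $n$ on the fibers of either fibration. If $n=3$, take a basis $1,t,s,ts,y$. Then $(t,s,y):S\dashrightarrow{\mathbf A}^3$ is of kind (b) both over $\CC(t)$ and over $\CC(s)$.

If $n=4$, take a basis $1,t,s,ts,y,z$. As $h^0(2F+2F')=18$, it satisfies at least three independent quadratic relations. Choose one that is not a multiple of $1\cdot ts-t\cdot s$. It gives a nonzero polynomial in $t,s,y,z$ of degree at most $2$ in $(s,y,z)$, and also in $(t,y,z)$. An irreducible factor vanishing on $S$ defines a threefold in ${\mathbf A}^4$. Over each of $\CC(t)$ and $\CC(s)$ this is a quadric containing the generic fiber, because that fiber spans $\PP^3$. So this model is of kind (c) for both fibrations.
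\end{proof}

\begin{lemma}\label{line}
If $\Phi_H$ is an embedding whose image contains a line $\ell$, then the class of $\Phi_H$ is $m(H-\ell)$.
\end{lemma}

\begin{proof}
The generic plane through $\ell$ contains the generic fiber of $|H-\ell|$ as a cubic.
\end{proof}

We shall also need a form of the Geiser involution (compare \cite[Section 3]{AGP26}).

\begin{lemma}\label{geiser}
Let $E$ be a smooth curve of genus one on a smooth projective $K$-surface $Y$, with $e=E^2\ge4$. Assume that $H^0(Y,{\mathcal O}(E))\to H^0(E,{\mathcal O}_E(E))$ is onto and that $E$ has a divisor of degree $e-2$. Then a birational involution of $Y$ preserves $E$ and acts nontrivially on it.
\end{lemma}

\begin{proof}
Blow up a reduced effective divisor of degree $e-2$ on $E$. The linear system of the strict transform $\tilde E$ cuts a complete pencil of degree $2$ on $\tilde E$. Hence it is a free net, and defines a morphism of degree $2$ to $\PP^2$. The curve $\tilde E$ is the full preimage of a line, which it covers twice. Take the covering involution.
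\end{proof}

\section{Proof of Theorem \ref{main1}.}

Let $S$ be the Fermat quartic. Its N\'eron--Severi lattice $L$ is the following sublattice of index $4$ (see \cite[Section 2]{KOY26}):
$$L=U\oplus E_8^{2}\oplus\ZZ(2r_1)\oplus\ZZ(2r_2)\subset M=U\oplus E_8^{2}\oplus\ZZ r_1\oplus\ZZ r_2,\qquad r_i^2=-2 .$$
The lattice $M$ is the even part of the odd unimodular lattice of signature $(1,19)$. Let ${\rm O}^+(M)$ be the group of isometries preserving the positive cone, and let $\XX$ be the set of primitive isotropic vectors of $M$ in the closure of this cone. The discriminant form of $M$ has no nonzero isotropic element. So every $f\in\XX$ satisfies $(f.M)=\ZZ$, and $M=U\oplus W$ with $f\in U$. The lattice $W\simeq f^\perp/\ZZ f$ is the {\it frame} of $f$. It has rank $18$ and determinant $4$. For $w\in f^\perp$ we have the Eichler transvection at $f$,
$$t_w(x)=x+(x.f)w+\big((x.f)q(w)-(x.w)\big)f .$$

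Put $V=(\ZZ/2)^2$. Consider a homomorphism $\chi:M\to V$ with $\chi(2M^*)=V$, and a map $m$ from $\XX$ to some set. We call $(\chi,m)$ {\it admissible} if $m(f)=m(f')$ in each of the following cases:
\begin{enumerate}
\item[(E1)] $(f.f')=1$ and $\chi(f)=0$;
\item[(E2)] $(f.f')\le4$ and $\chi(f)=\chi(f')=0$.
\end{enumerate}
For every splitting $M=U\oplus W$, the map $\chi$ induces an isomorphism $2W^*/2W\simeq V$. In particular $\chi(W)=V$.

\begin{lemma}\label{geometric}
Let $\chi:M\to M/L\simeq V$ be the projection. For $f\in\XX$, let $\hat f\in\{f,2f\}$ be the multiple which is primitive in $L$. Then $\hat f$ has index $1$ if $\hat f=f$, and index $2$ otherwise. The pair formed by $\chi$ and $f\mapsto m(\hat f)$ is admissible.
\end{lemma}

\begin{proof}
Since $r_i\in2M^*$, we have $M=L+2M^*$. So $(f.L)$ contains an odd number. It also contains $(f.2M)=2\ZZ$, whence $(f.L)=\ZZ$. Now (E1) and (E2) follow from Proposition \ref{neighbor}.
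\end{proof}

Theorem \ref{main1} will follow from a statement about $M$ alone.

\begin{theorem}\label{main3}
For every admissible pair, $m$ is constant on $\XX\cap\ker\chi$.
\end{theorem}

Write $f\approx f'$ if $m(f)=m(f')$ for {\it all} admissible pairs. If $(\chi,m)$ is admissible and $\gamma\in{\rm O}^+(M)$, then so is $(\chi\circ\gamma,m\circ\gamma)$. Hence $\approx$ is an ${\rm O}^+(M)$-invariant equivalence relation. We use the description of this group due to Vinberg and Kaplinskaja (\cite{VK78}, \cite[Section 2]{Vi83}; see also \cite[Chapter 28]{CS99}).

\begin{theorem}\label{vinberg}
The reflection subgroup of ${\rm O}^+(M)$ has a fundamental polyhedron $P$ of finite volume with $50$ facets. The reflections in these facets and the symmetry group ${\mathfrak S}_5$ of $P$ generate ${\rm O}^+(M)$. Five facets are orthogonal to vectors $\varepsilon\in M^*$ with $\varepsilon^2=-1$, and the other $45$ to roots of $M$. Among these roots, $25$ are indexed by the vertices and edges of the Petersen graph, on which ${\mathfrak S}_5$ acts as usual. Two distinct ones have product $1$ if they are an incident vertex and edge, and $0$ otherwise.
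\end{theorem}

We call these $25$ roots {\it nodes}. For a cycle $C$ of length $5$, $6$ or $9$ in the Petersen graph, let $f_C$ be the sum of its vertices and edges. It is orthogonal to all vertices and to the edges of $C$. Its product with any other edge is the number of ends of that edge on $C$. So $f_C\in\XX$, and $f_C$ is a cusp of $P$. The complement of a pentagon $C$ is a pentagon $\bar C$, and $f_C=f_{\bar C}$. The five edges joining $C$ to $\bar C$ are the {\it spokes} of $C$. They form a perfect matching.

\begin{lemma}\label{cusps}
\begin{enumerate}
\item Every facet of $P$ passes through some $f_C$.
\item The frame $W$ of $f_C$ contains a root lattice $R$, where $R=A_9^2$ has index $5$ for a pentagon, $R=A_{17}\oplus A_1$ has index $3$ for a nonagon, and $R=A_{11}\oplus E_6$ for a hexagon. In the last case there is $\varepsilon\in W^*$ orthogonal to $R$ with $\varepsilon^2=-1$.
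\end{enumerate}
\end{lemma}

\begin{proof}
The facets through a cusp form an affine diagram of rank $18$. For a pentagon this is $\tilde A_9+\tilde A_9$, and every node lies on a pentagon.

A nonagon $C$ gives a component $\tilde A_{17}$ and omits one vertex $v$. So $v$ lies in a component $\tilde A_1$. Its other member is a rational multiple of $v$ modulo $\QQ f_C$, hence is a root $r_C=\mu f_C-v$ with $\mu>0$. This root is not a node, and it determines $v$ and $C$. The $20$ nonagons therefore account for the remaining $20$ roots.

The nodes orthogonal to $f_C$ for a hexagon $C$ form $\tilde A_{11}+\tilde E_6$. So two more facets pass through $f_C$, and they form a component $\tilde A_1$. They are of type $\varepsilon$, because $(r_{C'}.f_C)>0$ for every nonagon $C'$. Such a pair determines the cusp. As there are ten hexagons, all five facets of type $\varepsilon$ occur. The indices in (2) follow from the determinants.
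\end{proof}

We shall use the following observation twice.
\begin{quote}
$(*)$ Suppose that a root lattice has a component $A_k$ with $k\ge8$, and let $\psi:A_k\to V$ be a homomorphism. Then any two roots are orthogonal to a common root $\alpha\in A_k$ with $\psi(\alpha)=0$.
\end{quote}
Indeed, write the roots of $A_k$ as $e_i-e_j$. The two given roots leave at least five indices unused, and two of these have the same value of $\psi(e_i-e_1)$.

\begin{lemma}\label{one}
If $f=f_C$, $f'\in\XX$ and $(f.f')=1$, then $f\approx f'$.
\end{lemma}

\begin{proof}
Fix an admissible pair. Put $a=\chi(f)$, $b=\chi(f')$ and $W=\langle f,f'\rangle^\perp\supset R$. By (E1) we may assume $a,b\ne0$. If a root $\alpha\in R$ has $\chi(\alpha)=a+b$, then $f+f'+\alpha$ lies in $\XX\cap\ker\chi$ and has product $1$ with $f$ and $f'$. Then (E1) finishes the proof. So assume that there is no such root. By $(*)$, we have $a\ne b$.

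We claim that there are $w,w'\in W$ with
$$w^2=w'^2=-4,\qquad \chi(w)=b,\qquad\chi(w')=a,\qquad(w.w')<0 .$$
If $\chi(R)=V$, there must be roots $\beta,\beta'\in R$ with values $b,a$. Choose $\alpha$ by $(*)$, and take $w=\beta+\alpha$, $w'=\beta'+\alpha$. Then $(w.w')=(\beta.\beta')-2<0$.

If $\chi(R)\ne V$, then $C$ is a hexagon by Lemma \ref{cusps}(2), and $R\oplus\ZZ(2\varepsilon)$ has index $6$ in $W$. The only element of order $2$ in $R^*/R$ is represented by a vector $y$ with $y^2=-3$. Since $W$ is even, it follows that $y\pm\varepsilon\in W$. These two vectors and $R$ span a sublattice of index $3$, which maps onto $V$. Also $c=\chi(2\varepsilon)$ is nonzero and equals $\chi(2y)\in\chi(R)$. Hence $\chi(R)=\{0,c\}$, and $2\varepsilon$, $y+\varepsilon$, $y-\varepsilon$ take the three nonzero values. They have square $-4$ and mutual products $\pm2$. Changing a sign if necessary, we obtain the claim.

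Now $g=f'+2f+w$ and $g'=f+2f'+w'$ lie in $\XX\cap\ker\chi$. They satisfy $(g.f)=(g'.f')=1$ and $(g.g')=5+(w.w')\le4$. So $m(f)=m(g)=m(g')=m(f')$.
\end{proof}

\begin{lemma}\label{cycles}
All the vectors $f_C$ are equivalent under $\approx$.
\end{lemma}

\begin{proof}
We compare $f'=f_{C'}$ with $f=f_C$, where $C$ is a pentagon. Note that $(f.f')$ is the number of spokes of $C$ in $C'$. In each of the following cases $(f.f')=2$, and some spoke $\sigma$ of $C$ has $(\sigma.f')=1$.
\begin{enumerate}
\item[(i)] $C'$ is a pentagon and $f'\ne f$. The two perfect matchings share exactly one edge $\sigma$. The other four spokes of $C$ are divided equally between $C'$ and $\bar C'$.
\item[(ii)] $C'$ is a hexagon. Its complement is a vertex with its three neighbors. So two spokes of $C$ have one end on $C'$, and two lie in $C'$.
\item[(iii)] $C'$ is a nonagon. Label it $(0,1,\dots,8)$ so that the chords are $15,48,72$ and the last vertex $v$ is adjacent to $0,3,6$. Take $C=(1,2,3,4,5)$, with spokes $10,27,3v,48,56$, and let $\sigma$ be the edge $3v$.
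\end{enumerate}
It suffices to prove $f\approx f'$ in these cases. Let $G$ be generated by the $s_r$ for the nodes $r$ with $(r.f')\le1$. Every node has $(r.f)\le1$. So by Lemma \ref{one}, $G$ preserves the $\approx$-classes of $f$ and of $f'$.

Let $R_2$ be spanned by the ten nodes of $\bar C$. Let $R_1\simeq A_9$ be spanned by the nodes of $C$ other than the edge opposite to the end of $\sigma$. Then $f\in R_2$, and $R_1+R_2$ has index $5$ in $f^\perp$. Put $R'=R_1+R_2$ in cases (i), (ii), and $R'=R_2$ in case (iii). An affine Weyl group contains the translations by its root lattice, so $G$ contains $t_w$ for all $w\in R'$. In case (iii) the omitted edge is the chord $15$, so $G$ also contains the Weyl group of $R_1$.

{\it Claim. Let $(\chi,m)$ be admissible, and let $x$ be $f+\sigma$ or $f'+\sigma$. Then some $\gamma\in G$ fixing $f$ satisfies $\chi(\gamma x)=0$.}

Since $(x.f)$ is odd, for $w\in R'$ we have
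$$\chi(t_wx)=\chi(x)+\psi(w)+q(w)\chi(f),\qquad \psi(w):=\chi(w)+(x.w)\chi(f).$$
Here $\psi$ is a homomorphism on the root lattice $R'/\ZZ f$. Each of its values is taken on a sum $w$ of at most two roots. By $(*)$ there is a root $\alpha\in\ker\psi$ orthogonal to $w$, and $q(w+\alpha)=q(w)+1$. Hence the values $\chi(t_wx)$ fill the coset $\chi(x)+\chi(R')$. This proves the claim in cases (i) and (ii).

In case (iii), $x$ has product $1$ with the middle node of $R_1$, and $0$ with its other nodes. So its orbit under the Weyl group of $R_1$ consists of the vectors
$$x+\sum_{i\in J}e_i-\sum_{i\in J_0}e_i ,$$
where $J$ runs over the $5$-element subsets of $\{1,\dots,10\}$ and $J_0$ is one of them. Their $\chi$-values fill $\chi(x)+\chi(R_1)$. To see this, color $i$ by $\chi(e_i-e_1)$. Some color is repeated. So there are at most two disjoint pairs of indices whose color differences form a basis of $\chi(R_1)$. Let $J$ contain an arbitrary member of each pair, and keep its other elements fixed. Now apply the preceding paragraph to the vectors of this orbit. As $\chi(R_1)+\chi(R_2)=V$, the claim follows.

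Let $(\chi,m)$ be admissible. Since $f+\sigma=s_\sigma f$, the claim gives $\gamma\in G$ with $\chi(\gamma f)=0$. Composing the pair with $\gamma$ changes neither $m(f)$ nor $m(f')$, so we may assume $\chi(f)=0$. The claim for $f'+\sigma=s_\sigma f'$ then gives $f''\in Gf'$ with $\chi(f'')=0$ and $(f.f'')=3$. By (E2), $m(f)=m(f'')=m(f')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Each generator in Theorem \ref{vinberg} either permutes the $f_C$ or, by Lemma \ref{cusps}(1), fixes one of them. By Lemma \ref{cycles}, their common class is therefore stable under ${\rm O}^+(M)$. The orbits of ${\rm O}^+(M)$ on $\XX$ correspond to the isometry classes of frames. So $m$ takes a single value $m_0$ on the vectors whose frame is that of a pentagon. Call a frame {\it good} if $m=m_0$ on all vectors of $\XX\cap\ker\chi$ with this frame.

Suppose that $(f.f')=3$ and that the frame of $f$ is good. We show that the frame of $f'$ is good. Let $\gamma\in{\rm O}^+(M)$ satisfy $\chi(\gamma f')=0$. The transvections at $\gamma f'$ satisfy $\chi(t_w\gamma f)=\chi(\gamma f)+\chi(w)$, and this vanishes for a suitable $w$. Then (E2) gives $m(\gamma f')=m(t_w\gamma f)=m_0$.

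Write $M=\langle e,f\rangle\oplus W$ with $e^2=0$ and $(e.f)=1$. A $3$-neighbor of $W$ has the form
$$W'=\{u\in W\mid(u.w)\in3\ZZ\}+\ZZ\,\tfrac w3,\qquad w\in W\setminus3W,\quad 9\mid q(w).$$
The vector $f'=3e+\frac{q(w)}3f+w$ lies in $\XX$ and has $(f.f')=3$. The map $af+be+u\mapsto u-bw/3$ identifies its frame with $W'$. So the $3$-neighbors of a good frame are good.

All frames lie in one genus. It consists of a single spinor genus, because every localization has an even unimodular summand of rank at least $16$. By Kneser's theorem \cite{Kn57}, any two classes in it are joined by a chain of $3$-neighbors. Hence all frames are good.
\end{proof}

We can now prove Theorem \ref{main1}. Let $\Phi_H$ be an embedding of $S$ whose image contains a line $\ell$. The index of $H-\ell$ divides $3$. By Lemma \ref{geometric} it is $1$, and $H-\ell\in\XX\cap L$. By Lemma \ref{line} and Theorem \ref{main3}, all such embeddings are equivalent. Applying this to the inclusion $\Phi$ and to $\Phi\circ g$, for $g\in\Aut(S)$, gives (1). By \cite[Theorem 1.1]{De19} the image of every embedding contains a line, and (2) follows.

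\section{Proof of Theorem \ref{main2}.}

We begin with the examples.

\begin{proposition}\label{examples}
Let $2\le\rho\le11$. A very general K3 surface $S$ with $\NS(S)=L:=\langle4\rangle\oplus\langle-68\rangle^{\rho-1}$ has the properties in Theorem \ref{main2}(1).
\end{proposition}

\begin{proof}
As $\rho\le11$, the lattice $L$ embeds primitively in the K3 lattice \cite[Theorem 1.12.4]{Ni79}, so such surfaces exist. For a very general one, every automorphism acts by $\pm1$ on the transcendental lattice, and by the same sign on $L^*/L$. There are no roots in $L$, so the ample cone is the positive cone. By the Torelli theorem the image of $\Aut(S)$ has finite index in ${\rm O}(L)$. The latter group is infinite because $17$ is not a square.

Let $H$ be ample with $H^2=4$. The form of $L$ is $4$ times a form whose reduction modulo $17$ has rank one. So for $x\notin\ZZ H$, the number $(x.H)^2-4x^2$ is a positive multiple of $272>16^2$. Thus $H$ is very ample. Also every curve of degree less than $16$ has its class in $\ZZ H$, since its square is nonnegative. By Theorem \ref{takahashi}, an automorphism $g$ derived from $\Bir(\PP^3)$ in $\Phi_H$ fixes $H$.

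We have $L=\ZZ H\oplus H^\perp$, and the form on $H^\perp$ is $68$ times a definite unimodular form. Since $g$ fixes the element $H/4$ of order $4$ in $L^*/L$, its sign is $+1$. So $g^*|H^\perp$ has finite order and is congruent to the identity modulo $68$. By Minkowski's lemma it is the identity, and $g=id_S$. In particular $\Aut(S)$ acts freely on the orbit of $H$. This gives faithfulness on $L$ and infinitely many embeddings.
\end{proof}

From now on $S$ is a smooth quartic of Picard number $\rho\ge12$, and $d=|\det\NS(S)|$. To prove Theorem \ref{main2}(2), we suppose that
\begin{quote}
$(\dagger)$ in no embedding $S\to\PP^3$ is a nontrivial automorphism derived from $\Bir(\PP^3)$.
\end{quote}
In particular, no embedding is a double model. Given a very ample $H$ with $H^2=4$, we call $(x.H)$ the {\it degree} and $((x.H),x^2)$ the {\it type} of $x\in\NS(S)$. For generic quartics of Picard number $2$, maps like those in the next proof appear in \cite{APZ24}. The automorphism in Step 4 is that of Cayley and Oguiso (see \cite{FGGL13}).

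\begin{lemma}\label{types}
Assume $(\dagger)$. For every such $H$ there is no class of type $(1,-2)$, $(3,-2)$, $(4,0)$ or $(6,4)$. If there is a class of type $(2,-2)$, there is none of type $(5,0)$.
\end{lemma}

\begin{proof}
Let $E$ be the generic fiber of an elliptic fibration whose fibers have $n_t$ components. Recall that $\Pic^0(E)$ has rank $\rho-2-\sum(n_t-1)$ and acts faithfully on $S$ by translations.

{\it Step 1: type $(1,-2)$.} Such a class is a line $\ell$. By Lemmas \ref{curve} and \ref{line}, all automorphisms of the generic fiber of $|H-\ell|$ are derived from $\Bir(\PP^3)$. If there is at most one reducible fiber, there is a nontrivial translation. Otherwise two reducible fibers contain disjoint lines $\ell_1,\ell_2$. Then $|H-\ell_1|$ has the section $\ell_2$, and hence an inversion. Both cases contradict $(\dagger)$. So there are no lines, and no classes of type $(3,0)$ either.

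{\it Step 2: type $(3,-2)$.} As there are no lines, such a class is a twisted cubic $T$. The quadrics through $T$ define a map $\PP^3\dashrightarrow\PP^2$ whose generic fiber is a line. Its restriction to $S$ has degree $(2H-T)^2=2$. So $\Phi_H$ is a double model, a contradiction.

{\it Step 3: type $(4,0)$.} An effective divisor in such a class $f$ is irreducible, or is the sum of two conics with product $2$. So $f$ defines an elliptic fibration, and so does $2H-f$. The pencil of quadrics through a smooth member of $|2H-f|$ cuts out $|f|$. Thus $\Phi_H$ is given by the inclusion $E\subset Q$ of the generic fiber in a smooth quadric over $K=\CC(\PP^1)$. Lemma \ref{geiser} with $e=8$ shows that every class of type $(4,0)$ has index $4$.

If conics $C_1,C_2,C_3$ lay in three different fibers, then $H-C_1+C_2$ would have type $(4,0)$ and product $2$ with $C_3$. So there are at most two reducible fibers, and $\Pic^0(E)$ has an element $t$ of infinite order. Let $\tau$ be the translation with $\tau^*D\sim D+(\deg D)t$. Let $A,B$ be the rulings of $Q$ over $\bar K$.

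Choose a general member $P$ of the system $|H|_E-2t|$ over $K$. Its four points are not coplanar, and no two of them lie on a line of $Q$. Their blow-up is a del Pezzo surface of degree $4$. The conic classes $A'=2A+B-P$ and $B'=A+2B-P$ have product $1$. So $|A'+B'|$ gives a birational $K$-morphism to a quadric $Q'$. On $E$, the classes $A',B'$ restrict to $\tau^*A,\tau^*B$. After a linear change of coordinates the morphism therefore restricts to $\tau$. Then $Q'=Q$, as both are swept out by the lines spanned by the members of $|A|_E|$. So $\tau$ is derived from $\Bir(\PP^3)$, a contradiction.

{\it Step 4: type $(6,4)$.} Let $H'$ have this type. For a class $y$ put $a=(y.H)$ and $b=(y.H')$. The Hodge index theorem gives
$$5y^2\le3ab-a^2-b^2 .$$
A $(-2)$-curve has $a\ge2$, so it cannot have $b<0$. Thus $H'$ is nef. An isotropic $y$ with $b>0$ has $a\ge4$ by Step 1. This excludes $b=1$. It also excludes $b=2$, since then $y$ and $H'-y$ would be two such classes of total degree $6$. So $\Phi_{H'}$ is birational onto a quartic with at most double points. The same holds for $3H-H'$, which also has type $(6,4)$.

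A general $\Gamma\in|3H-H'|$ is a smooth sextic of genus $3$. It lies on no quadric, because $H'-H$ has type $(2,-4)$ and is not effective in the absence of lines. Hence the cubics through $\Gamma$ define the classical cubo-cubic Cremona transformation (see \cite{Ka87}). They cut out $|H'|$ on $S$, so $\Phi_H\sim\Phi_{H'}$. If the image of $\Phi_{H'}$ had a double point, projection from it would give a double model. Therefore $H'$ is very ample.

Put $H_0=H$, $H_1=H'$ and $H_{k+1}=3H_k-H_{k-1}$. By induction, all $H_k$ are very ample and all $\Phi_{H_k}$ are equivalent. Let $\eta$ be the isometry $H_k\mapsto H_{k+3}$ of $N=\ZZ H_0+\ZZ H_1$. Then $\eta+1$ maps the basis dual to $H_0,H_1$ to $5H_1-2H_0$ and $H_0-2H_1$. So $\eta$ acts by $-1$ on $N^*/N$, and $\eta\oplus(-id_{N^\perp})$ is a Hodge isometry of $H^2(S,\ZZ)$. By the Torelli theorem there is $g\in\Aut(S)$ with $g^*H_0=H_3$. Then $g\ne id_S$ and $\Phi_H\circ g\sim\Phi_H$, a contradiction.

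{\it Step 5: type $(5,0)$.} Let $f$ have this type, and let $C$ be a conic. There are no curves of degree $1$ or $3$. So $f$ defines an elliptic fibration with irreducible fibers. Both $C$ and $H-C$ have positive product with $f$. Hence $0<(f.C)<5$, and $f$ has index $1$.

The class $3H-f$ has type $(7,6)$. It is nef: a $(-2)$-curve of degree $a\ge2$ whose product with $f$ is $b\ge3a+1$ would violate the Hodge index inequality $b(2b-5a)\le25$. It is free, since otherwise it would be the sum of a $(-2)$-curve and four times an elliptic pencil, of degree greater than $7$.

Blow up $\PP^3$ along a smooth member $\Gamma$ of this class. The strict transform of $S$ is isomorphic to $S$ and has normal bundle $H+f$. The cubics through $\Gamma$ form a pencil which restricts to $|f|$, so it has no base points on $S$. Resolve its base locus to get $X\to\PP^1$, with generic fiber $Y\supset E$. Then $E^2=(H+f.f)=5$ on $Y$. The restriction map in Lemma \ref{geiser} is onto, because $H^1(X,{\mathcal O}_X)=0$ and $H^1(S,H)=0$. That lemma contradicts $(\dagger)$.
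\end{proof}

\begin{lemma}\label{packing}
If $(\dagger)$ holds, then $\sqrt d>300$.
\end{lemma}

\begin{proof}
Fix $H$, and give $\Lambda=\NS(S)/\ZZ H$ the positive definite norm $(x.H)^2/4-x^2$. It has rank $\rho-1$ and determinant $d/4$. Degrees are defined modulo $4$ on $\Lambda$. The norm is even in degree $0$, odd in degree $2$, and lies in $\frac14+2\ZZ$ in odd degree. The vectors of even degree form an integral sublattice $\Lambda_0$ of index at most $2$.

Very ampleness excludes the norms $\frac14,1,2$. Lemma \ref{types} excludes $\frac94,4,\frac{17}4,5$. Let $\pm c_1,\dots,\pm c_j$ be the vectors of norm $3$. All other nonzero vectors have norm at least $6$. Applied to $c_i\pm c_{i'}$, this shows that the $c_i$ are mutually orthogonal. If $j>0$, the vectors of odd degree have norm at least $\frac{33}4$, by the last part of Lemma \ref{types}.

By adding multiples of the $c_i$ to a vector, we can make its products with them at most $1$ in absolute value if its degree is even, and at most $\frac32$ if it is odd. In particular, any eleven of the $c_i$ would span a primitive sublattice of $\Lambda_0$. Together with $H$, they would give a primitive sublattice of $H^2(S,\ZZ)$ which is $3$-adically $\langle4\rangle\oplus\langle-3\rangle^{11}$. This is impossible, as its complement has rank $10$. So $j\le10$.

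Now project orthogonally to all the $c_i$. A vector outside $\sum\ZZ c_i$ goes to a vector of norm at least $6-j/3$ if its degree is even. The same holds in odd degree when $j\le5$, because then $\frac{33}4-\frac{3j}4\ge6-\frac j3$. We use $\Lambda$ if $j\le5$, and $\Lambda_0$ otherwise. This gives
\begin{equation}\label{pack}
\sqrt d\ \ge\ \kappa\,3^{j/2}\Big(\frac{18-j}{12}\Big)^{k/2}\Delta_k^{-1},\qquad k=\rho-1-j .
\end{equation}
Here $\kappa=2$ for $j\le5$ and $\kappa=1$ otherwise. The number $\Delta_k$ is any upper bound for the center density $(\min/4)^{k/2}\det^{-1/2}$ of lattices of rank $k$. The known optima for $k\le8$ and Rogers' bounds for $k\ge9$ \cite[Chapter 1, Table 1.2]{CS99} allow the following values.
$$\begin{array}{c|cccccccccc}
k&1&2&3&4&5&6&7&8&9&10\\
\Delta_k&.5&.289&.177&.125&.0884&.0722&.0625&.0625&.0601&.0596\\ \hline
k&11&12&13&14&15&16&17&18&19\\
\Delta_k&.0614&.0656&.0726&.0828&.0974&.118&.147&.187&.244
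\end{array}$$
In the range $11-j\le k\le19-j$, the right side of (\ref{pack}) is smallest at $k=11-j$. For $j=0,\dots,10$ it exceeds, respectively,
$$302,\ 331,\ 364,\ 405,\ 493,\ 548,\ 305,\ 314,\ 348,\ 364,\ 396 .$$
This proves the lemma.
\end{proof}

\begin{proposition}\label{siegel}
Let $S$ be any K3 surface with $\rho\ge12$ and $\sqrt d>300$. Then $S$ is isomorphic to a smooth quartic containing a line.
\end{proposition}

\begin{proof}
We have $\NS(S)\simeq U\oplus W$, with $W$ of rank $n=\rho-2$ and $|\det W|=d$ \cite[Chapter 14, Corollary 3.8]{Hu16}. The lattice $\NS(S)$ is unique in its genus \cite[Corollary 1.13.3]{Ni79}. In particular, $W$ may be replaced by any lattice in its genus.

{\it Step 1: the obstructions.} Let $f$ be primitive and isotropic, with $(H.f)=3$ and $H^2=4$. Call $y$ an {\it obstruction} if $(y^2,(y.H))$ is $(-2,0)$, $(0,1)$ or $(0,2)$. If there is none, then $H$ is very ample up to sign and the Weyl group, and $H-f$ gives a line.

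For an obstruction put $k=(y.f)$ and $z=3y-kH\in f^\perp$. In the three cases,
$$0\le q(z)=9-2k^2,\quad 3k-2k^2,\quad 6k-2k^2 .$$
If $3\nmid k$, then $q(z)\in\{1,4,7\}$. If $3\mid k$, then $y$ is a root orthogonal to $H$ and $f$. Indeed, otherwise $q(z)=0$, and $y$ or $y-H$ would lie in $\ZZ f$, which its degree forbids.

{\it Step 2: representation numbers.} By Siegel's formula \cite{Si35}, the weighted mean over the genus of $W$ of the number of vectors with $q=m$ is
$$r(m)=C_n\,m^{n/2-1}d^{-1/2}\prod_p\beta_p(m),\qquad C_n=\frac{(2\pi)^{n/2}}{\Gamma(n/2)} .$$
The local densities are $\beta_p(m)=\sum_{a\ge0}A(p^a)$, where
$$A(c)=c^{-n}\sum_{h\in(\ZZ/c)^\times}\ \sum_{x\in W/cW}e^{2\pi ih(q(x)-m)/c}$$
is multiplicative in $c$. Let $D[c]$ be the $c$-torsion of $W^*/W$, and let $\phi$ be Euler's function. Taking the squared modulus of the inner Gauss sum shows that
$$|A(c)|\le\phi(c)\,c^{-n/2}\,|D[c]|^{1/2}.$$
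Let $s^2$ be the $3$-part of $d$, and put
$$t=2^{10-n}/s,\qquad\sigma(m)=d^{-1/2}\prod_{p\ne3}\beta_p(m).$$
For $3\nmid c$ we have $|D[c]|\le d/s^2$. From the Euler product of $\sum\phi(c)c^{-5}=\zeta(4)/\zeta(5)$, the sum of $\phi(c)c^{-5}$ over $c$ prime to $3$ is less than $.036$ for $c\ge2$, less than $.004$ for $c\ge4$, and less than $.0018$ for odd $c\ge5$. The first of these gives
\begin{equation}\label{crude}
\sigma(m)\le\tfrac1{300}+\tfrac{.036}s\quad\text{for all }m .
\end{equation}
Let $m$ be odd. If $q$ is nonzero on the radical of $W/2W$, then $A(2)=0$, so $\sigma(m)\le\frac1{300}+.004t$. Otherwise all solutions of $q=1$ in $W/2W$ are nonsingular, and they make up at most $\frac34$ of this space. Then $\beta_2(m)\le\frac32$, so $\sigma(m)\le\frac32(\frac1{300}+.0018t)$. For $m=4$, the bound $|A(2)|\le1$ gives $\sigma(4)\le\frac2{300}+.004t$. As $t\le1$, we obtain
\begin{equation}\label{fine}
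\sigma(1),\ \sigma(7),\ \tfrac23\sigma(4)\ \le\ .005+.0027t .
\end{equation}

{\it Step 3: suppose that $q$ takes the value $1$ on $W/3W$.} It does so on $3^{n-1}\beta$ classes, where $\beta=\beta_3(1)=\beta_3(4)=\beta_3(7)$. Choose $W$ at random in its genus, with Siegel's weights, and then choose such a class $w+3W$ uniformly. Let $e,f$ be the standard basis of $U$, and put
$$H=3e+\tfrac{q(w)+2}3f+w .$$
Then $H^2=4$ and $(H.f)=3$. By Step 1, an obstruction yields either a pair of roots $\pm\alpha\in W$ with $3\mid(\alpha.w)$, or a vector of $w+3W$ with $q\in\{1,4,7\}$.

Let $u$ be the rank of $q$ modulo $3$. For a root $\alpha$, the form has rank $u-1$ on $\alpha^\perp\subset W/3W$. So it takes the value $1$ there at most $3^{n-2}\theta$ times, where $\theta=1+3^{-\lfloor(u-1)/2\rfloor}$. The expected number of the pairs and vectors above is therefore at most
$$\frac{\theta\,r(1)}{6\beta}+\frac{r(1)+r(4)+r(7)}{3^{n-1}\beta}\ \le\ (a_n\theta+b_n)\,\sigma_0 .$$
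Here $\sigma_0$ is the smaller of the bounds in (\ref{crude}) and (\ref{fine}), and
$$a_n=C_n/6,\qquad b_n=3^{1-n}C_n\big(1+\tfrac32\,4^{n/2-1}+7^{n/2-1}\big).$$
For $10\le n\le18$ we have $a_n<90$ and $b_n<58$. Moreover $a_{10}<68.1$. Using $s^2\ge3^{n-u}$, we get the following upper bounds.
$$\begin{array}{l|ccc}
&\theta&\sigma_0&(a_n\theta+b_n)\sigma_0\\ \hline
u\ge7,\ n=10&28/27&.0077&.991\\
u\ge7,\ n\ge11&28/27&.00635&.962\\
3\le u\le6&4/3&.0053&.944\\
u\le2&2&.0038&.905
\end{array}$$
The expectation is less than $1$, so some choice has no obstruction.

{\it Step 4: suppose that $q$ does not take the value $1$ on $W/3W$.} Then $q\equiv2\lambda^2$ modulo $3$ for a linear form $\lambda$, possibly zero. The group $W^*/W$ needs at least $n-1$ generators, and at most $22-\rho=20-n$. So $n=10$ and $s\ge3^{9/2}>140$. In this step $\ZZ_3$ denotes the $3$-adic integers.

Let $N=\ZZ H+\ZZ f$ have the products of Step 1, and identify $N[\frac13]$ with $U[\frac13]$. At the prime $3$, embed $N$ as follows. Write $U\otimes\ZZ_3=\ZZ_3H\oplus\ZZ_3x$ with $x^2=-4$. Write $W\otimes\ZZ_3=W_0\oplus J$, with $W_0$ unimodular and all products in $J$ divisible by $3$. Since $J$ has rank at least $9$, it contains a primitive isotropic vector $v$. Put
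$$f=(3H+3x+v)/4 .$$
This vector is primitive, and all its products are divisible by $3$.

The complement of $N$ at $3$ consists of the vectors $z+c(z)x$, where $z\in W\otimes\ZZ_3$ and $c(z)=(z.v)/12$. As $v^2=0$, it has the same determinant as $W\otimes\ZZ_3$. Its form $q$ is $2\lambda^2+2c^2$ modulo $3$. Here $\lambda$ vanishes on $J$ and $c$ vanishes on $W_0$. Hence its density $\beta_3(1)$ is $0$ or $\frac43$.

By Witt's theorem, these local data are realized by a lattice $L'\supset N$ in the genus of $\NS(S)$. The complement $W'$ of $N$ in $L'$ has rank $10$ and determinant $d$. Applying (\ref{crude}) to $W'$ gives
$$r(1)\le408.1\cdot\tfrac43\big(\tfrac1{300}+\tfrac{.036}{140}\big)<2 .$$
So some $W''$ in the genus of $W'$ has no roots. Glue $N$ to $W''$ by the same local data. The result lies in the genus of $\NS(S)$, hence is isometric to it, and $f$ has index $3$ in it. By Step 1 there is no obstruction.
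\end{proof}

Under $(\dagger)$, Lemma \ref{packing} and Proposition \ref{siegel} give an embedding of $S$ whose image contains a line. This contradicts Lemma \ref{types}. Together with Proposition \ref{examples}, this proves Theorem \ref{main2}.

\begin{thebibliography}{FGGL13}
\bibitem[AGP26]{AGP26} M. Artebani, A. Garbagnati, D. Paiva, {\it Gizatullin's problem for K3 surfaces in Fano threefolds}, arXiv:2612.06104.
\bibitem[APZ24]{APZ24} C. Araujo, D. Paiva, S. Zikas, {\it On Gizatullin's problem for quartic surfaces of Picard rank 2}, arXiv:2410.08415.
\bibitem[CS99]{CS99} J. H. Conway, N. J. A. Sloane, {\it Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem[De19]{De19} A. Degtyarev, {\it Smooth models of singular K3-surfaces}, Rev. Mat. Iberoam. 35 (2019); arXiv:1608.06746.
\bibitem[FGGL13]{FGGL13} D. Festi, A. Garbagnati, B. van Geemen, R. van Luijk, {\it The Cayley--Oguiso automorphism of positive entropy on a K3 surface}, J. Mod. Dyn. 7 (2013).
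\bibitem[Hu16]{Hu16} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem[Ka87]{Ka87} S. Katz, {\it The cubo-cubic transformation of $\PP^3$ is very special}, Math. Z. 195 (1987).
\bibitem[KOY26]{KOY26} J. Keum, K. Oguiso, X. Yu, {\it Sixteen generators of the automorphism group of the Fermat quartic surface}, arXiv:2608.18535.
\bibitem[Kn57]{Kn57} M. Kneser, {\it Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8 (1957).
\bibitem[Ku14]{Ku14} A. Kumar, {\it Elliptic fibrations on a generic Jacobian Kummer surface}, J. Algebraic Geom. 23 (2014).
\bibitem[Ni79]{Ni79} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR 43 (1979).
\bibitem[Og12]{Og12} K. Oguiso, {\it Smooth quartic K3 surfaces and Cremona transformations, II}, arXiv:1206.5049.
\bibitem[Og17]{Og17} K. Oguiso, {\it Isomorphic quartic K3 surfaces in the view of Cremona and projective transformations}, arXiv:1602.04588.
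\bibitem[PQ23]{PQ23} D. Paiva, A. Quedo, {\it Automorphisms of quartic surfaces and Cremona transformations}, arXiv:2302.09014.
\bibitem[SD74]{SD74} B. Saint-Donat, {\it Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).
\bibitem[SS17]{SS17} I. Shimada, T. Shioda, {\it On a smooth quartic surface containing 56 lines which is isomorphic as a K3 surface to the Fermat quartic}, arXiv:1604.06265.
\bibitem[Si35]{Si35} C. L. Siegel, {\it \"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. 36 (1935).
\bibitem[Ta98]{Ta98} N. Takahashi, {\it An application of Noether--Fano inequalities}, Math. Z. 228 (1998).
\bibitem[Vi83]{Vi83} E. B. Vinberg, {\it The two most algebraic K3 surfaces}, Math. Ann. 265 (1983).
\bibitem[VK78]{VK78} E. B. Vinberg, I. M. Kaplinskaja, {\it The groups $O_{18,1}(\ZZ)$ and $O_{19,1}(\ZZ)$}, Dokl. Akad. Nauk SSSR 238 (1978).
\end{thebibliography}

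\end{document}
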